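\documentclass[twoside]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\bq}{\mathbf{q}}
\newcommand{\btq}{\tilde{\mathbf{q}}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Vker}{\mathcal{V}}
\newcommand{\ha}{\hat{\alpha}}
\newcommand{\one}{\mathbf{1}}

\title{On the reversibility of involutive Metropolis-Hastings kernels:\\
a proof by one inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

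\begin{document}
\maketitle

\begin{abstract}
  A theorem of Glatt-Holtz, Krometis and Mondaini states that a
  Metropolis-Hastings kernel built from an involution of an extended
  phase space is reversible, on arbitrary measurable spaces. We prove
  this theorem by means of a single inequality between measures of
  sets. Earlier proofs relate the value of a density at a point to its
  value at the image of that point, by changing variables and invoking
  the uniqueness of densities. The present proof omits this step. It
  uses only the defining property of the Radon-Nikodym derivative in
  the statement, together with additivity and monotonicity of the
  integral. The same inequality covers the variants of the theorem in
  which absolute continuity or the involution property is relaxed, and
  it removes an invertibility assumption from the latter.
\end{abstract}

\setcounter{tocdepth}{1}
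\tableofcontents

\section{Introduction}

The Metropolis-Hastings method \cite{MRRTT53,Has70} samples from a
probability measure $\mu$ by proposing moves and rejecting some of
them. Its correctness rests on the detailed balance condition
\begin{align}\label{eq:db}
  P(\bq,d\btq)\,\mu(d\bq)=P(\btq,d\bq)\,\mu(d\btq)
\end{align}
for the resulting transition kernel $P$. Many versions of the method,
including random walk, Langevin and Hamiltonian samplers, have a common
form. The current state $\bq$ is supplemented by a random variable
$\bv$, an involution $S$ is applied to the pair $(\bq,\bv)$, and the
first component of the result is proposed. Let $\cM$ denote the law of
$(\bq,\bv)$ when $\bq\sim\mu$. The main theorem of Glatt-Holtz,
Krometis and Mondaini \cite[Theorem 2.1]{GKM23} asserts that
\eqref{eq:db} holds if the proposal is accepted with probability
\begin{align}\label{eq:alpha}
  \ha:=1\wedge r,\qquad\text{where } r:=\frac{dS^*\cM}{d\cM}.
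\end{align}
The purpose of this note is to simplify the proof of that theorem.

\subsection{Background: Proving detailed balance}

The measure-theoretic treatment of the accept-reject step goes back to
Green \cite{Gre95} and Tierney \cite{Tie98}. The involutive formulation
was developed in \cite{NWEV20,CLM20,GKM23,ALL20}. In each treatment the
essential point is that the measure $\ha\cM$, which records the
accepted proposals, is invariant under $S$. Passing from this
invariance to \eqref{eq:db} is routine, and the criterion for
multiproposal methods in \cite[Theorem 2.2]{GHKM24} takes the
invariance as a hypothesis.

For the choice \eqref{eq:alpha}, the invariance has been established
along two lines. The proof in \cite[Section 2]{GKM23} uses a formula
for iterated pushforwards to show that
\begin{align}\label{eq:recip}
  r\cdot(r\circ S)=1\quad\cM\text{-a.e.},
\end{align}
and then changes variables. Tierney's proof introduces the symmetric
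reference measure $\cM+S^*\cM$ and works with densities relative to it.
This second line is followed by Andrieu, Lee and Livingstone
\cite[Theorem 3]{ALL20} and by Thin et al.\ \cite{TKADMP20}, and the
alternative proof in \cite[Section 3.3]{GKM23} cites Tierney's theorem.
More recently, Cornish and Wang \cite{CW26} obtained the balancing
condition of \cite{ALL20}, with a converse, in categories enriched over
commutative monoids.

\subsection{Overview of the Contribution}

Both lines of proof determine how a density behaves under composition
with $S$. We observe that this information is not needed. On the image
of a set under $S$, it is enough to use the two trivial bounds
$\ha\le r$ and $\ha\le1$. With the right bound on the right part of the
set, they show that $S$ cannot increase the $\ha\cM$-measure of any
set. As $S$ is an involution, it must then preserve that measure. This
is the one-line computation \eqref{eq:key} below.

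Section~\ref{sec:main} contains the theorem and its complete proof. In
Section~\ref{sec:compare} we set out the two earlier arguments in the
shortest form we know, so that the three can be compared directly.
Section~\ref{sec:ext} applies the inequality under weaker hypotheses.

\medskip
\noindent{\bf A note on attribution:} Theorem~\ref{thm:main} is due to
\cite{GKM23} and, independently, to \cite{ALL20}. The reduction to the
invariance of $\ha\cM$ is standard; see \cite{Tie98,ALL20,GHKM24,CW26}.
The idea closest to ours is the description of the accepted flow as the
minimum of the forward and backward flows. This is classical on finite
spaces, where Billera and Diaconis \cite{BD01} give it a geometric
interpretation. Cutting a set according to which of two measures is
larger is the Hahn decomposition, used in the same way for maximal
couplings \cite{Lin92}. Our contribution is the one-sided argument
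\eqref{eq:key}, which we have not seen in the literature. We claim no
priority for its order-theoretic interpretation in
Remark~\ref{rmk:meet}.

\section{Reversibility of the Accept-Reject Mechanism}\label{sec:main}

We first recall the definitions that enter the statement. The proof
relies on nothing further.

\subsection{Preliminaries on Measure Theory}

Let $(X,\Sigma_X)$ and $(Y,\Sigma_Y)$ be measurable spaces. We give
$Z:=X\times Y$ the product $\sigma$-algebra $\Sigma_Z$ and write
$\Pi_1(\bq,\bv):=\bq$. A probability measure $\mu$ on $X$ and a Markov
kernel $\Vker:X\times\Sigma_Y\to[0,1]$ determine a probability measure
$\cM$ on $Z$ through
\begin{align}\label{eq:M}
  \int_Z f\,d\cM=\int_X\int_Y f(\bq,\bv)\,\Vker(\bq,d\bv)\,\mu(d\bq)
  \qquad\text{for all measurable } f\ge0.
\end{align}
For a measurable map $S:Z\to Z$, the \emph{pushforward} of $\cM$ is
$S^*\cM(E):=\cM(S^{-1}E)$. When $S^*\cM\ll\cM$, a \emph{Radon-Nikodym
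derivative} $dS^*\cM/d\cM$ is any measurable function $r\ge0$ such that
\begin{align}\label{eq:RN}
  \int_E r\,d\cM=\cM(S^{-1}E)\qquad\text{for all } E\in\Sigma_Z.
\end{align}
Finally, a probability measure on $X\times X$ is determined by its
values on measurable rectangles. Hence \eqref{eq:db} holds exactly when
$\int_A P(\bq,B)\,\mu(d\bq)$ is symmetric in $A,B\in\Sigma_X$.

\subsection{The Main Result}

\begin{Theorem}[{\cite[Theorem 2.1]{GKM23}}]\label{thm:main}
  Let $X$, $Y$, $\mu$, $\Vker$ and $\cM$ be as above, and let
  $S:Z\to Z$ be a measurable map such that
  \begin{enumerate}[label={(P\arabic*)}]
  \item\label{P1} $S\circ S=I$;
  \item\label{P2} $S^*\cM\ll\cM$.
  \end{enumerate}
  Put $r:=dS^*\cM/d\cM$ and $\ha:=1\wedge r$, and define a Markov
  kernel on $X$ by
  \begin{align}\label{eq:P}
    P(\bq,B):=\int_Y\Big[\ha(\bq,\bv)\,\one_B\big(\Pi_1S(\bq,\bv)\big)
      +\big(1-\ha(\bq,\bv)\big)\one_B(\bq)\Big]\,\Vker(\bq,d\bv).
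  \end{align}
  Then $P$ satisfies the detailed balance condition \eqref{eq:db}. In
  particular, $\mu$ is invariant under $P$.
\end{Theorem}

The idea is as follows. The accepted flow in either direction is at
most the proposed flow in either direction. On a set where $r\ge1$, and
likewise on a set where $r<1$, the accepted forward flow attains one of
these two bounds. The accepted backward flow therefore cannot exceed it.

\begin{proof}
  Write $\cN(E):=\int_E\ha\,d\cM$, and note that $S^{-1}E=SE$ by
  \ref{P1}. Split any $E\in\Sigma_Z$ into $E_1:=E\cap\{r\ge1\}$ and
  $E_2:=E\cap\{r<1\}$. Using $\ha\le r$ on $SE_1$ and $\ha\le1$ on
  $SE_2$, and then applying \eqref{eq:RN} to each term, we get
  \begin{align}\label{eq:key}
    \cN(SE)\;\le\;\int_{SE_1}r\,d\cM+\cM(SE_2)
    \;=\;\cM(E_1)+\int_{E_2}r\,d\cM\;=\;\cN(E).
  \end{align}
  Replacing $E$ by $SE$ gives the opposite inequality, so
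  $\cN(SE)=\cN(E)$.

  For $A,B\in\Sigma_X$ let
  $E_{A,B}:=\{\bz\in Z:\Pi_1\bz\in A,\ \Pi_1S\bz\in B\}$. By
  \eqref{eq:M} and \eqref{eq:P},
  \begin{align}\label{eq:flux}
    \int_A P(\bq,B)\,\mu(d\bq)
    =\cN(E_{A,B})+\int_{(A\cap B)\times Y}(1-\ha)\,d\cM.
  \end{align}
  Since $SE_{A,B}=E_{B,A}$, the right-hand side is symmetric in $A$ and
  $B$. This is \eqref{eq:db}, and the case $B=X$ gives the invariance
  of $\mu$.
\end{proof}

\begin{Remark}[Order-theoretic interpretation]\label{rmk:meet}
  The measure $\cN$ is the largest one lying below both $\cM$ and
  $S^*\cM$. Indeed, it lies below both, and any measure that does so
  gives $E$ mass at most $\cM(E_1)+S^*\cM(E_2)=\cN(E)$. The operation
  $S^*$ is an order isomorphism that exchanges $\cM$ and $S^*\cM$, so
  it fixes their infimum. Inequality \eqref{eq:key} reaches this
  conclusion without constructing or identifying an infimum.
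\end{Remark}

\section{Connection to Earlier Proofs}\label{sec:compare}

The step \eqref{eq:flux} is common to all proofs, in one form or
another. We therefore compare only the derivations of
$\cN(SE)=\cN(E)$.

\subsection{The reciprocal identity}\label{sec:recip}

The argument of \cite{GKM23} can be condensed as follows. One first
extends \eqref{eq:RN} from sets to functions, which gives the change of
variables formula $\int g\circ S\,d\cM=\int g\,r\,d\cM$ for measurable
$g\ge0$. Two applications yield
\begin{align*}
  \int f\,d\cM=\int(f\circ S)\,r\,d\cM=\int f\,(r\circ S)\,r\,d\cM
  \qquad\text{for all measurable } f\ge0,
\end{align*}
and \eqref{eq:recip} follows from the uniqueness of densities. Hence
$(\ha\circ S)\,r=r\wedge\big(r\cdot(r\circ S)\big)=\ha$ almost
everywhere. A third change of variables gives
$\cN(SE)=\int_E(\ha\circ S)\,r\,d\cM=\cN(E)$.

\subsection{Tierney's symmetric reference measure}\label{sec:tierney}

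The argument of \cite{Tie98,ALL20,TKADMP20} begins with the
$S$-invariant measure $\lambda:=\cM+S^*\cM$. The Radon-Nikodym theorem
provides a new density $h:=d\cM/d\lambda$. A change of variables shows
that $h\circ S$ is a density of $S^*\cM$ relative to $\lambda$, and the
chain rule shows that $rh$ is another. By uniqueness, $rh=h\circ S$
holds $\lambda$-a.e. Thus $\cN$ has the $S$-invariant density
$h\wedge(h\circ S)$ relative to $\lambda$, and a second change of
variables gives $\cN(SE)=\cN(E)$.

\subsection{Comparison}

Inequality \eqref{eq:key} takes the place of the whole of either
argument. The ingredients are as follows.
\begin{center}
\begin{tabular}{l|ccc}
  & Section~\ref{sec:recip} & Section~\ref{sec:tierney}
  & Inequality \eqref{eq:key}\\ \hline
  A new reference measure and density & no & yes & no\\
  Change of variables in an integral & yes & yes & no\\
  Uniqueness of densities, a.e.\ identities & yes & yes & no\\
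  A density composed with $S$ & yes & yes & no
\end{tabular}
\end{center}
The saving comes from the specific form $\ha=1\wedge r$ in
Theorem~\ref{thm:main}. For other acceptance rules, such as Barker's
$r/(1+r)$, the earlier arguments remain the natural ones.

\section{Extensions to Weaker Hypotheses}\label{sec:ext}

We now show that the same inequality yields the versions of the
theorem with relaxed hypotheses described in
\cite[Remarks 2.4 and 2.6]{GKM23}. To define an acceptance probability
without \ref{P2}, we recall the Lebesgue decomposition
\cite[Theorem 3.8]{Fol99}. If $\nu$ and $\cW$ are finite measures on a
measurable space, there are a measurable function $\rho\ge0$ and a
measurable set $D$ with $\cW(D)=0$ such that
\begin{align}\label{eq:leb}
  \nu(E)=\int_E\rho\,d\cW+\nu(E\cap D)\qquad\text{for all measurable }E.
\end{align}
We call $\rho$ the density of the absolutely continuous part of $\nu$
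relative to $\cW$. Below, $S^2:=S\circ S$, and $S^{-1}E$ denotes a
preimage.

\begin{Proposition}\label{prop:gen}
  Let $\cW$ be a finite measure on a measurable space $Z$, and let
  $S:Z\to Z$ be a measurable map with $(S^2)^*\cW=\cW$. Let $\rho$ be
  the density of the absolutely continuous part of $S^*\cW$ relative to
  $\cW$. Then $\cN(E):=\int_E(1\wedge\rho)\,d\cW$ satisfies
  $S^*\cN=\cN$.
\end{Proposition}

\begin{proof}
  Take $D$ as in \eqref{eq:leb} with $\nu=S^*\cW$, and note that
  $\cN\le\cW$ and $\cN\le S^*\cW$. For measurable $E$, put
  $E_2:=(E\cap\{\rho<1\})\setminus D$ and $E_1:=E\setminus E_2$. Then
  $\cN(E_1)=\cW(E_1)$, because $\rho\ge1$ on $E_1\setminus D$. Also
  $\cN(E_2)=S^*\cW(E_2)$, because $E_2$ is disjoint from $D$. Therefore
  \begin{align*}
    \cN(S^{-1}E)\le S^*\cW(S^{-1}E_1)+\cW(S^{-1}E_2)
    =\cW(E_1)+S^*\cW(E_2)=\cN(E).
  \end{align*}
  Applying this also to $Z\setminus E$, and using $\cN(Z)<\infty$, we
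  obtain equality.
\end{proof}

\begin{Corollary}\label{cor:gen}
  Theorem~\ref{thm:main} remains true if \ref{P1} and \ref{P2} are
  replaced by
  \begin{align}\label{eq:weak}
    (S^2)^*\cM=\cM\qquad\text{and}\qquad\Pi_1\circ S^2=\Pi_1,
  \end{align}
  and $r$ is taken to be the density of the absolutely continuous part
  of $S^*\cM$ relative to $\cM$.
\end{Corollary}

\begin{proof}
  Identity \eqref{eq:flux} holds for any measurable $S$, and the second
  condition in \eqref{eq:weak} gives $S^{-1}E_{A,B}=E_{B,A}$. By
  Proposition~\ref{prop:gen} with $\cW=\cM$, the right-hand side of
  \eqref{eq:flux} is symmetric in $A$ and $B$.
\end{proof}

We close with two comments on the scope of these statements.

\begin{Remark}[Invertibility is not needed]
  Condition \eqref{eq:weak} appears in \cite[Remark 2.4]{GKM23} with
  the further requirement that $S$ have a measurable inverse.
  Corollary~\ref{cor:gen} does without it. For a simple, if artificial,
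  example, let $Q$ be a Markov kernel on $X$, let $Y=X\times[0,1)$, and
  let $\Vker(\bq,\cdot)$ be the product of $Q(\bq,\cdot)$ and Lebesgue
  measure. The map $S(\bq,\btq,u):=(\btq,\bq,2u\bmod1)$ satisfies
  \eqref{eq:weak} and is not injective.
\end{Remark}

\begin{Remark}[Restricted and state-dependent proposals]
  Let $S$ be an involution. If $\cW$ is the restriction of $\cM$ to a
  measurable set $\cO$, then Proposition~\ref{prop:gen} and
  \eqref{eq:flux} give detailed balance for the acceptance probability
  $\one_{\cO}\,(1\wedge\rho)$. This is the restricted rule of
  \cite[Remark 2.4]{GKM23}.

  Suppose next that one of finitely many mechanisms
  $(Y_j,\Vker_j,S_j)$, each satisfying \ref{P1} and \ref{P2}, is
  selected with measurable probabilities $\kappa_j(\bq)$, as in
  \cite{Gre95} and \cite[Remark 2.6]{GKM23}. Take
  $\cW_j:=(\kappa_j\circ\Pi_1)\,\cM_j$. The measure $S_j^*\cW_j$ has
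  density $(\kappa_j\circ\Pi_1\circ S_j)\,r_j$ relative to $\cM_j$, so
  \begin{align*}
    \rho_j=\frac{\kappa_j\circ\Pi_1\circ S_j}{\kappa_j\circ\Pi_1}\,r_j
    \qquad\cW_j\text{-a.e.}
  \end{align*}
  With acceptance probabilities $1\wedge\rho_j$, the $j$th mechanism
  contributes to $\int_AP(\bq,B)\,\mu(d\bq)$ the right-hand side of
  \eqref{eq:flux} with $\cW_j$ in place of $\cM$. Each contribution is
  symmetric in $A$ and $B$ by Proposition~\ref{prop:gen}, so the
  combined kernel is reversible.
\end{Remark}

\end{document}
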